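\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}

\title{Ensemble qubit inversion with a single control via the one-period propagator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robin, Augier, Boscain and Sigalotti proved that one real-valued chirped pulse inverts the population of a whole ensemble of two-level systems with uncertain resonance frequency. Their proof combines a rotating wave approximation of arbitrarily high order with an adiabatic approximation.

We give a short and elementary proof which makes no rotating wave approximation. Observed once per period of its oscillating term, the exact dynamics is a product of slowly varying matrices of ${\rm SU}_2$. We show that these matrices stay away from plus and minus the identity, and we conclude by a telescoping sum. The resulting estimate is stronger than the original one, since the rotating wave error term disappears. In particular, the amplitude of the pulse can be kept fixed as its duration goes to infinity, which answers a question of the same authors.
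\end{abstract}

\section{Introduction}

Consider a qubit driven by a real-valued external field $w$,
\begin{equation}\label{eq:sys}
i\frac{d\psi}{dt}=\big((E+\al)\sigma_z+w(t)\sigma_x\big)\psi,\qquad \psi(0)=(0,1).
\end{equation}
Here $\sigma_x,\sigma_y,\sigma_z$ are the Pauli matrices, $E>0$ is known, and all we know about $\al$ is that it lies in a given interval. The population inversion problem is the following.

\medskip
\noindent{\bf P}: {\em Find one field $w$ which, for all admissible $\al$ simultaneously, steers \eqref{eq:sys} as close as desired to the circle $\{(e^{i\theta},0)\mid\theta\in\R\}$.}
\medskip

For complex-valued fields this problem was solved in \cite{LK,BCR}. For real-valued ones it was solved in \cite{RABS}, by means of the chirped pulse
\begin{equation}\label{eq:control}
w_{\eps_1,\eps_2}(t)=2\eps_1\delta\,u(\eps_1\eps_2t)\cos\Big(2Et+\frac{\Delta(\eps_1\eps_2t)}{\eps_1\eps_2}\Big),\qquad t\in\Big[0,\frac{T}{\eps_1\eps_2}\Big],
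\end{equation}
where $u,\Delta:[0,T]\to\R$ are fixed profiles and $\delta>0$ is an uncertain coupling strength. We first recall why the analysis of this pulse is delicate.

\subsection{Rotating wave and adiabatic approximations}

In a frame rotating with the pulse, the Hamiltonian of \eqref{eq:sys} is the sum of a slow term and of a rapidly oscillating one. The rotating wave approximation (RWA) discards the latter. The standard bound for the error accumulated over the whole pulse is of order $\eps_1/\eps_2$. The slow system has an avoided crossing of width $\eps_1$, and the adiabatic approximation describes the passage through it with an error of order $\eps_2/\eps_1$. These two bounds cannot be small together.

The way out found in \cite{RABS} is to push the RWA to an arbitrary order $N_0$. An algorithm removes the oscillating terms one at a time, within a space of power series in $(\eps_1,\eps_2)$, and keeps track of the frequencies it creates and of the boundary values of the coefficients. The spectral projectors of the resulting Hamiltonian are then compared, up to their second derivatives, with those of the first order RWA, and an adiabatic theorem is applied. The final error is of order
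\begin{equation}\label{eq:old}
\max\big(\eps_2/\eps_1,\ \eps_1^{N_0-1}/\eps_2\big).
\end{equation}
Successive eliminations are also the basis of the extension to $n$ levels in \cite{LBS}, whose estimates again contain negative powers of $\eps_2$. See \cite{ABS} for a related cascade without frequency dispersion. We are not aware of a proof of \eqref{eq:old} other than that of \cite{RABS}.

\subsection{Floquet and discrete adiabatic approximations}

Our proof uses two classical ideas. The first is that a slowly modulated periodic system follows its Floquet states. It goes back to \cite{Shirley,YD} and has long been used in physics to describe chirped pulses beyond the RWA \cite{DH,YGJ}, usually in an extended Hilbert space. We only use the $2\times2$ propagator over one period.

The second is the adiabatic theorem for products of slowly varying unitary operators, due to Dranov, Kellendonk and Seiler \cite{DKS} (see also \cite{Tanaka}, and \cite{Costa} for explicit dependence on the gap). We prove the version that we need by the usual method of solving a commutator equation \cite{Kato,ASY}. General adiabatic bounds involve the inverse cube of the gap \cite{JRS}. For two levels, an integration by parts lowers this to the inverse square, which is exactly what is required here.

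\subsection{Statement of the population inversion result}

\begin{theorem}\label{th:main}
Let $v_0<0<v_1$ satisfy $3(E+v_0)\ge E+v_1$. Let $T>0$, $u\in C^2([0,T],\R)$ and $\Delta\in C^3([0,T],\R)$ be such that
\begin{enumerate}
\item $(u(0),\Delta'(0))=(0,2v_0)$ and $(u(T),\Delta'(T))=(0,2v_1)$;
\item $u(s)>0$ and $\Delta'(s)\ge 2v_0$ for every $s\in(0,T)$.
\end{enumerate}
Given compact intervals $I\subset(v_0,v_1)$ and $J\subset(0,\infty)$, there exist $C,\eta>0$ such that, for all $\al\in I$, $\delta\in J$, $\eps_1\in(0,\eta)$ and $\eps_2>0$, the solution $\psi$ of \eqref{eq:sys} with control \eqref{eq:control} satisfies
\begin{equation}\label{eq:main}
\min_{\theta\in\R}\Big|\psi\Big(\frac{T}{\eps_1\eps_2}\Big)-(e^{i\theta},0)\Big|<C\,\frac{\eps_2}{\eps_1}.
\end{equation}
\end{theorem}

\begin{remark}
\begin{itemize}
\item Theorem~\ref{th:main} contains the main result of \cite{RABS} (Theorem~3 there, where the final time is written for $T=1$). That result assumes $\Delta''\ge0$, which implies $\Delta'\ge2v_0$, and its conclusion is \eqref{eq:main} with $\eps_2/\eps_1$ replaced by \eqref{eq:old}. It therefore follows for every $N_0$, with constants independent of $N_0$ and locally uniform in $\delta$.
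\item Estimate \eqref{eq:main} gives convergence as $\eps_2\to0$ with $\eps_1$ small and fixed. This case is left open in \cite[Remark~6]{RABS}.
\end{itemize}
\end{remark}

The proof of Theorem~\ref{th:main} is entirely contained in Section~\ref{sec:proof} and uses none of the results cited above. Sections~\ref{sec:ens} and~\ref{sec:strong} are complements.

\section{Application to the ensemble control problem}\label{sec:ens}

Keeping $\eps_1$ fixed, we solve {\bf P} with an error inversely proportional to the duration ${\cal T}$ of the pulse. The rate obtained in \cite[Corollary~4]{RABS} is ${\cal T}^{-1+\rho}$ for every $\rho>0$.

\begin{corollary}\label{cor:ens}
Let $\al_0<0<\al_1$ satisfy $3(E+\al_0)>E+\al_1$, let $J\subset(0,\infty)$ be a compact interval, and let $B>0$. There exists $C'>0$ such that, for every ${\cal T}>0$, one can find a control $f:[0,{\cal T}]\to[-B,B]$ for which the solution of \eqref{eq:sys} with $w=\delta f$ satisfies
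\[
\min_{\theta\in\R}|\psi({\cal T})-(e^{i\theta},0)|\le C'/{\cal T},\qquad\forall(\al,\delta)\in[\al_0,\al_1]\times J.
\]
\end{corollary}

\begin{proof}
Choose $v_0<\al_0$ and $v_1>\al_1$ with $3(E+v_0)\ge E+v_1$. Apply Theorem~\ref{th:main} with $T=1$, $u(s)=\sin(\pi s)$ and $\Delta(s)=2v_0s+(v_1-v_0)s^2$. Fix $\eps_1<\min(\eta,B/2)$, and take $\eps_2=1/(\eps_1{\cal T})$ and $f=w_{\eps_1,\eps_2}/\delta$, which does not depend on $\delta$. The claim holds with $C'=C/\eps_1^2$.
\end{proof}

Corollary~\ref{cor:ens} implies \cite[Corollary~9]{RABS}. This is the only consequence of population inversion used in \cite{RABS} to extend the ensemble controllability theorem of Li and Khaneja \cite{LK} to a single control.

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We write $\eps=\eps_1\eps_2$, $I_2$ for the identity matrix and $\|\cdot\|$ for the operator norm. The left-hand side of \eqref{eq:main} is at most $\sqrt2$. Taking $C\ge2$ and $\eta\le1$, we may thus assume that $\eps_2\le\eps_1\le1$, so that
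\begin{equation}\label{eq:regime}
\eps\le\eps_1^2\le1.
\end{equation}
The constants in $O(\cdot)$ depend only on $E,T,u,\Delta,I,J$. We shall use the fact that the propagators $U,\tilde U$ of two Hermitian Hamiltonians $H,\tilde H$ over the same interval satisfy
\begin{equation}\label{eq:duhamel}
\|U-\tilde U\|\le\int\|H-\tilde H\|,
\end{equation}
as one sees by differentiating $\tilde U^{-1}U$.

\subsection{A change of variables}\label{sec:change}

Let $X(s)=2Es+\Delta(s)$. Since $X'\ge2(E+v_0)>0$, the map $X$ is a $C^3$ diffeomorphism from $[0,T]$ onto an interval $[x_0,x_1]$. Define the normalized detuning and amplitude on $[x_0,x_1]$ by
\[
\mu(X(s))=\frac{E+\al}{X'(s)}-\frac12,\qquad a(X(s))=\frac{\delta u(s)}{X'(s)}.
\]
Both are bounded in $C^2$, uniformly in $(\al,\delta)\in I\times J$. We take as new time the phase $\tau=X(\eps t)/\eps$ of the pulse, and we set $\varphi(\tau)=e^{i\tau\sigma_z/2}\psi(t)$. Then \eqref{eq:sys} becomes
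\begin{equation}\label{eq:phi}
i\frac{d\varphi}{d\tau}=\big(\mu(\eps\tau)\sigma_z+\eps_1a(\eps\tau)V(\tau)\big)\varphi,\qquad
V(\tau)=\begin{pmatrix}0&1+e^{2i\tau}\\1+e^{-2i\tau}&0\end{pmatrix},
\end{equation}
for $\tau\in[x_0/\eps,x_1/\eps]$. The matrix $V$ is $\pi$-periodic, with mean $\sigma_x$.

The hypotheses give $0<E+\al<E+v_1\le3(E+v_0)\le\frac32X'$, that is, $-\frac12<\mu<1$. Moreover, $a$ is positive except at $x_0$ and $x_1$, where it vanishes, and $\mu(x_0)>0>\mu(x_1)$. By compactness of $I\times J\times[x_0,x_1]$, there is a constant $c\in(0,1]$ such that
\begin{equation}\label{eq:c}
|\sin\pi\mu|\ge c|\mu|,\qquad |\mu|+a\ge c,\qquad \sin\pi\mu(x_0)\ge c,\qquad \sin\pi\mu(x_1)\le-c.
\end{equation}

\subsection{Idea of the proof}

Every $M\in{\rm SU}_2$ can be written as
\begin{equation}\label{eq:K}
M=qI_2-iK,\qquad K=\tfrac i2(M-M^*)=m_1\sigma_x+m_2\sigma_y+m_3\sigma_z,
\end{equation}
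with $q\in\R$, $m\in\R^3$ and $q^2+|m|^2=1$. We call $g=\|K\|=|m|\le1$ the \emph{gap} of $M$. It vanishes only if $M=\pm I_2$. When $g>0$ we call $S=K/g$ the \emph{axis} of $M$, and we have $S^2=I_2$. On the Bloch sphere, $M$ acts as a rotation about this axis.

The propagator of \eqref{eq:phi} over one period changes by $O(\eps)$ from one period to the next. We show that its gap is at least $c\eps_1$ (Lemma~\ref{lem:gap}). This forces the dynamics to transport the initial axis to the final one, up to $O(\eps/\eps_1^2)=O(\eps_2/\eps_1)$ (Lemma~\ref{lem:adiab}). These two axes are close to $\sigma_z$ and $-\sigma_z$, whence the inversion.

\subsection{The one-period propagator}

Let $h=\pi\eps$. For $x\in[x_0,x_1-h]$ and $r\in[0,\pi]$, set
\[
H_x(r)=\mu(x+\eps r)\sigma_z+\eps_1a(x+\eps r)V(r).
\]
Let $U_x$ solve $i\partial_rU_x=H_xU_x$ with $U_x(0)=I_2$, and put $M(x)=U_x(\pi)\in{\rm SU}_2$. By periodicity of $V$, we have the exact relation
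\begin{equation}\label{eq:strobo}
\varphi((k+1)\pi)=M(kh)\varphi(k\pi),\qquad k\in\Z,\quad kh\in[x_0,x_1-h].
\end{equation}
The first two $x$-derivatives of $H_x$ are continuous and $O(1)$. Hence $M$ is $C^2$, and the formula $\partial_xU_x(r)=-iU_x(r)\int_0^rU_x^*(\partial_xH_x)U_x$ and its $x$-derivative give
\begin{equation}\label{eq:C2}
M'=O(1),\qquad M''=O(1).
\end{equation}
Let $K(x)$, $g(x)$, $S(x)$ be associated with $M(x)$ as above. Since
\begin{equation}\label{eq:frozen}
H_x(r)=\mu(x)\sigma_z+\eps_1a(x)V(r)+O(\eps),
\end{equation}
inequality \eqref{eq:duhamel} with $\tilde H=\mu(x)\sigma_z$ yields
\begin{equation}\label{eq:diag}
K(x)=\sin(\pi\mu(x))\,\sigma_z+O(\eps+\eps_1a(x)).
\end{equation}

\begin{lemma}\label{lem:gap}
If $\eps_1$ is small enough, then $g(x)\ge c\eps_1$ for every $x\in[x_0,x_1-h]$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(x)$ and $a=a(x)$. By \eqref{eq:c} and \eqref{eq:diag}, $g\ge c|\mu|-O(\eps_1)$. Hence there is a constant $R$ such that $g\ge\eps_1$ whenever $|\mu|\ge R\eps_1$.

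If instead $|\mu|<R\eps_1$, then $H_x=O(\eps_1)$ and $U_x=I_2+O(\eps_1)$. Using \eqref{eq:frozen} and \eqref{eq:regime}, we get
\[
M(x)=I_2-i\int_0^\pi H_xU_x\,dr=I_2-i\pi(\mu\sigma_z+\eps_1a\sigma_x)+O(\eps_1^2).
\]
Therefore $g\ge\pi\eps_1\sqrt{\mu^2+a^2}-O(\eps_1^2)\ge2c\eps_1-O(\eps_1^2)$, by the second inequality in \eqref{eq:c}.
\end{proof}

\subsection{Discrete adiabatic approximation}

The next lemma concerns an arbitrary curve in ${\rm SU}_2$.

\begin{lemma}\label{lem:adiab}
Let $h>0$, let $N\ge1$ be an integer, and let $y_1=y_0+Nh$ with $Nh\le L$. Assume that $M\in C^2([y_0,y_1],{\rm SU}_2)$ satisfies $\|M'\|,\|M''\|\le A$ and has gap $g\ge\gamma>0$ everywhere. Denote its axis by $S$ and set $W=M(y_1-h)\cdots M(y_0+h)M(y_0)$. Then
\[
\|WS(y_0)W^{-1}-S(y_1)\|\le C_0\,h/\gamma^2,
\]
where $C_0$ depends only on $A$ and $L$.
\end{lemma}

\begin{proof}
Differentiating $S^2=I_2$ shows that $S'$ anticommutes with $S$. Since $M^{\pm1}=qI_2\mp igS$, it follows that $S'M^{-1}=MS'$. Consequently, the matrix
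\[
Y=\frac{i}{2g}M^{-1}SS'\qquad\mbox{satisfies}\qquad MYM^{-1}-Y=\frac{i}{2g}(M-M^{-1})SS'=S'.
\]
Set $Z=S+hY$. As $M$ commutes with $S$, we have $MZM^{-1}=S+hS'+hY$. By Taylor's formula,
\[
\|Z(x+h)-M(x)Z(x)M(x)^{-1}\|\le h\int_x^{x+h}\big(\|S''\|+\|Y'\|\big).
\]
We add these inequalities for $x=y_0,y_0+h,\dots,y_1-h$. Conjugation by a unitary matrix is an isometry, so we obtain
\begin{equation}\label{eq:tele}
\|WS(y_0)W^{-1}-S(y_1)\|\le2h\sup\|Y\|+h\int_{y_0}^{y_1}\big(\|S''\|+\|Y'\|\big).
\end{equation}

Let $\lesssim$ denote inequality up to a factor depending only on $A$. By \eqref{eq:K}, $|m'|,|m''|\le A$. Differentiating $g=|m|$ and $m/|m|$ gives
\[
|g'|\le|m'|,\qquad\|S'\|\le\frac{|m'|}{g},\qquad\|S''\|\lesssim\frac1g+\frac{|m'|^2}{g^2}.
\]
Since $\gamma\le g\le1$, the product rule yields
\[
\|Y\|\lesssim\frac1{\gamma^2},\qquad\|S''\|+\|Y'\|\lesssim\frac1{\gamma^2}+\frac{|m'|^2}{g^3}.
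\]

It remains to integrate $|m'|^2/g^3$, which we do one component at a time. The function $F(z)=\int_0^z(|\zeta|+\gamma)^{-3}d\zeta$ satisfies $|F|\le1/(2\gamma^2)$. For $j=1,2,3$ we have $2g\ge|m_j|+\gamma$, and thus
\begin{align*}
\frac18\int_{y_0}^{y_1}\frac{(m_j')^2}{g^3}&\le\int_{y_0}^{y_1}m_j'\,\big(F(m_j)\big)'\\
&=\Big[m_j'F(m_j)\Big]_{y_0}^{y_1}-\int_{y_0}^{y_1}m_j''F(m_j)\le\frac{A(2+L)}{2\gamma^2}.
\end{align*}
Substituting these bounds in \eqref{eq:tele} proves the lemma.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:end}

Take $\eta$ so small that Lemma~\ref{lem:gap} applies and $3h\le3\pi\eta^2\le x_1-x_0$. Let $y_0<y_1$ be the smallest and the largest integer multiples of $h$ in $[x_0,x_1-h]$. By \eqref{eq:strobo}, the matrix $W$ of Lemma~\ref{lem:adiab} is the propagator of \eqref{eq:phi} from $y_0/\eps$ to $y_1/\eps$. In view of \eqref{eq:C2} and Lemma~\ref{lem:gap}, we can apply Lemma~\ref{lem:adiab} with $\gamma=c\eps_1$ and $L=x_1-x_0$, and we get
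\[
WS(y_0)W^{-1}=S(y_1)+O(\eps/\eps_1^2).
\]

For $j=0,1$ we have $|y_j-x_j|\le2h$. Hence $a=O(\eps)$ between $x_j$ and $y_j$, and $\mu(y_j)=\mu(x_j)+O(\eps)$. This has two consequences. First, by \eqref{eq:diag} and the last two inequalities in \eqref{eq:c},
\[
S(y_0)=\sigma_z+O(\eps),\qquad S(y_1)=-\sigma_z+O(\eps).
\]
Second, by \eqref{eq:duhamel}, the propagators of \eqref{eq:phi} over $[x_0/\eps,y_0/\eps]$ and $[y_1/\eps,x_1/\eps]$, which are intervals of length at most $2\pi$, are diagonal up to $O(\eps)$. They therefore commute with $\sigma_z$ up to $O(\eps)$. Altogether, the propagator $\Phi$ of \eqref{eq:phi} from $x_0/\eps$ to $x_1/\eps$ satisfies
\begin{equation}\label{eq:flip}
\Phi\sigma_z\Phi^{-1}=-\sigma_z+O(\eps_2/\eps_1).
\end{equation}

The initial state of \eqref{eq:phi} is an eigenvector of $\sigma_z$ for the eigenvalue $-1$. So the final state $\varphi=\varphi(x_1/\eps)$ satisfies $\Phi\sigma_z\Phi^{-1}\varphi=-\varphi$, and \eqref{eq:flip} gives $2|\varphi_2|=|\sigma_z\varphi-\varphi|=O(\eps_2/\eps_1)$. The components of $\psi=\psi(T/\eps)$ have the same moduli as those of $\varphi$, and
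\[
\min_{\theta\in\R}|\psi-(e^{i\theta},0)|^2=2-2|\psi_1|\le2-2|\psi_1|^2=2|\psi_2|^2.
\]
This proves Theorem~\ref{th:main}.\qed

\begin{remark}
Let us point out where the difficulties met in \cite{RABS} have gone.
\begin{enumerate}
\item The effects of the oscillating term, to all orders in $\eps_1$, are included in $M$. We never have to compute them, because only the $C^2$ bound \eqref{eq:C2} and a lower bound on the gap are used.
\item The non-resonance conditions on the frequencies created by the elimination algorithm are replaced by the inequality $|\mu|<1$, which makes $\mu=0$ the only zero of $\sin\pi\mu$.
\item Lemma~\ref{lem:adiab} requires no information on the shape of the gap. For this reason neither a comparison with the first order RWA nor the monotonicity of the chirp is needed.
\end{enumerate}
\end{remark}

\section{Strong fields and comparison with simulations}\label{sec:strong}

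The same argument determines the limit $\eps_2\to0$ for an arbitrary amplitude $\eps_1$, even when the condition $3(E+v_0)\ge E+v_1$ fails. The additional ingredient is a Wronskian argument, modeled on Ince's theorem for the Mathieu equation \cite{Ince}.

\begin{proposition}\label{prop:strong}
Let $-E<v_0<v_1$ and let $u,\Delta$ be as in Theorem~\ref{th:main}. Fix $\eps_1,\delta>0$ and $\al\in\R$, and assume that neither of the numbers
\[
\mu_j=\frac{\al-v_j}{2(E+v_j)},\qquad j=0,1,
\]
is an integer. As $\eps_2\to0$, the state $\psi(T/(\eps_1\eps_2))$ is, up to a phase, at distance $O(\eps_2)$ from $(1,0)$ if $\sin(\pi\mu_0)\sin(\pi\mu_1)<0$, and from $(0,1)$ otherwise.
\end{proposition}

\begin{proof}
Here the constants may depend on $\eps_1$, $\delta$ and $\al$. Formulas \eqref{eq:phi} and \eqref{eq:strobo}--\eqref{eq:diag} remain valid, and $\mu(x_j)=\mu_j$. Let $M^0(x)$ be the propagator over $[0,\pi]$ of
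\begin{equation}\label{eq:per}
i\varphi'(r)=\big(\mu\sigma_z+bV(r)\big)\varphi(r),\qquad\mu=\mu(x),\quad b=\eps_1a(x).
\end{equation}
We claim that $M^0(x)\ne\pm I_2$ for every $x\in[x_0,x_1]$. At the endpoints this holds because $b=0$ and $\mu_j\notin\Z$.

Suppose that $b>0$ and $M^0(x)=\pm I_2$. Then all solutions of \eqref{eq:per} satisfy $\varphi(r+\pi)=\pm\varphi(r)$, with the same sign. Among the $2\pi$-periodic functions $f_1=\varphi_1$ and $f_2=e^{ir}\varphi_2$, one has only even Fourier modes and the other only odd ones, and
\[
if_1'=\mu f_1+2b\cos(r)f_2,\qquad if_2'=-(\mu+1)f_2+2b\cos(r)f_1.
\]
The Fourier coefficients $z_n$ of $f_1+f_2$ therefore determine $\varphi$ and satisfy a recurrence $b(z_{n+1}+z_{n-1})=\beta_nz_n$, with $\beta_n$ independent of $\varphi$. Two independent solutions of \eqref{eq:per} thus give two independent solutions $z,\tilde z$ of this recurrence. Their Wronskian $z_n\tilde z_{n+1}-z_{n+1}\tilde z_n$ is a nonzero constant. This is impossible, since Fourier coefficients tend to zero, and the claim is proved.

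By compactness, the gap of $M^0$ is bounded below by a positive constant. The same is true of $M=M^0+O(\eps)$ when $\eps_2$ is small. The argument of Section~\ref{sec:end}, with $\gamma$ independent of $\eps_2$, now gives $\Phi\sigma_z\Phi^{-1}=\kappa\sigma_z+O(\eps_2)$, where $\kappa$ is the sign of $\sin(\pi\mu_0)\sin(\pi\mu_1)$. The conclusion follows as before.
\end{proof}

Under the hypotheses of Theorem~\ref{th:main} we have $\mu_0\in(0,1)$ and $\mu_1\in(-\frac12,0)$, so inversion occurs for every fixed $\eps_1>0$. If instead $0<3(E+v_0)<E+v_1$, some $\al\in(v_0,v_1)$ has $\mu_0\in(1,2)$ and $\mu_1\in(-\frac12,0)$, and the system returns to its initial state up to a phase. Hence the condition $3(E+v_0)\ge E+v_1$ cannot be relaxed in Theorem~\ref{th:main}.

The simulation in \cite[Figure~2]{RABS} is of the latter kind. Its parameters $E=0.75$, $\al=0.25$, $v_1=-v_0=0.5$ give $\mu_0=3/2$ and $\mu_1=-1/10$, so Proposition~\ref{prop:strong} accounts for the failure of inversion reported there.

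\end{document}
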